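# The embedding dimension of products of polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Skopenkov computed the least dimension of a Euclidean space containing a given product of graphs. We extend his formula to branched polyhedra of arbitrary dimensions without 2-torsion in the top cohomology. For products of arbitrary polyhedra of dimension at most 2, we find the least dimension up to an additive error of 2. We also settle the algebraic Menger conjecture, that nonvanishing of the van Kampen obstruction passes to products. It holds modulo 2 in every codimension, and it holds over the integers in the absence of 2-torsion. In general it fails, and we characterize the classes of polyhedra for which it holds.

**Introduction.** We extend to factors of any dimension the theorem of M. Skopenkov [Sk03] on embedding products of graphs. That theorem solved a problem of Menger [Men29]; the case of two nonplanar factors is due to Ummel [Um78].

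Our polyhedra are compact, of positive dimension, and possibly disconnected. The notation $P\hookrightarrow\mathbb R^m$ means piecewise linear (PL) embeddability, and $d(P)$ is the least such $m$. The lower bounds in Theorems 1–4 are cohomological, so these theorems hold for topological embeddings too.

Let $\dim P=k$. Let $\Delta\subset P^2$ be the diagonal, $\tilde P=P^2-\Delta$, and $t(x,y)=(y,x)$. Let $w\in H^1(\tilde P/t;\mathbb Z/2)$ be the class of the double covering. Wu's indices modulo 2 [Wu65] are:

- $e(P)$, the least $m$ with $w^m=0$;
- $a(P)$, the least $m$ with $w^m=0$ on $(O-\Delta)/t$ for some invariant neighborhood $O$ of $\Delta$.

Both are monotone under inclusion and computable by linear algebra. We have $k\le a(P)\le 2k$ and $a(P)\le e(P)\le d(P)$. The *van Kampen obstruction* $\vartheta(P)\in H^{2k}(\tilde P/t;\mathbb Z)$ is the pullback of the generator of $H^{2k}(\mathbb RP^\infty;\mathbb Z)=\mathbb Z/2$.

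Call $P$ *branched* if $a(P)=2k$. A graph is branched if and only if it contains a triod $Y$. By Theorem 2 below, $P$ is branched whenever it contains $Y^k$ or $\vartheta(P)\ne0$ modulo 2.

**Theorem 1.** *Let $P_1,\dots,P_n$ be branched polyhedra of dimensions $k_1,\dots,k_n$ such that the groups $H^{k_j}(P_j;\mathbb Z)$ have no 2-torsion. Put $N=\sum k_j$, and exclude the case $n=1$, $k_1=2$. Then*
$$
d\bigl(P_1\times\dots\times P_n\times(S^1)^s\times I^i\bigr)=
\begin{cases}
2N+s+i,&\text{if } i\ne0 \text{ or } \vartheta(P_j)=0\text{ for some } j,\quad(1)\\
2N+s+1,&\text{otherwise.}\quad(2)
\end{cases}
$$

A graph has no torsion, and its obstruction vanishes exactly when it is planar. So the case $k_1=\dots=k_n=1$ is [Sk03, Theorem 1]. In the excluded case the obstruction is incomplete [FKT94]. The torsion hypothesis cannot be dropped (Example 2).

The next theorem gives a lower bound for $d$ with no hypothesis on the factors. Put $\varepsilon(P)=e(P)-a(P)$.

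**Theorem 2.** *For any polyhedra $P$ and $Q$ we have $\varepsilon(P)\in\{0,1\}$ and*
$$a(P\times Q)=a(P)+a(Q),\qquad \varepsilon(P\times Q)=\varepsilon(P)\,\varepsilon(Q).$$
*In particular, if $w^m\ne0$ for $P$ and $w^l\ne0$ for $Q$, then $w^{m+l}\neq0$ for $P\times Q$.*

The *algebraic Menger conjecture* ([Pa20, Conjecture 2], also posed in [Sk14]) states that $\vartheta(P)\ne0$ and $\vartheta(Q)\ne0$ imply $\vartheta(P\times Q)\ne0$. Theorem 2 proves its version modulo 2. To describe the situation over the integers, put
$$B_P=H^{2k}(P^2;\mathbb Z)=H^k(P)\otimes H^k(P),\qquad t(x\otimes y)=(-1)^k\,y\otimes x .$$
We denote an oriented $k$-simplex and its cohomology class by the same letter. Let $D_P\subset B_P$ be the image of $H^{2k}(P^2,\tilde P)$. It is generated by the $\sigma\otimes\tau$ with $\sigma\cap\tau\ne\emptyset$, including $\sigma=\tau$. The transfer gives the usual identification
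$$H^{2k}(\tilde P/t;\mathbb Z)=B_P/\bigl(D_P+(1-t)B_P\bigr).$$
A *van Kampen element* is any $c\in B_P$ representing $\vartheta(P)$. An example is the sum $\sum\pm\sigma\otimes\tau$ over the double points of a general position map $P\to\mathbb R^{2k}$.

Call $P$ *odd* if no van Kampen element is divisible by 2, that is, if $w^{2k}\ne0$. Call $P$ *free* if no van Kampen element has finite order.

**Theorem 3.** (a) *Let $\mathcal P$ be a class of polyhedra. The following are equivalent:*

- *no finite product of members of $\mathcal P$, repetitions allowed, embeds into the Euclidean space of twice its dimension;*
- *all members of $\mathcal P$ are odd, or all members of $\mathcal P$ are free.*

(b) *Let $k\ge2$. Let $\mathcal S$ be a family of nonempty subsets of $\{1,\dots,n\}$, closed under passing to nonempty subsets. Then there are $k$-dimensional polyhedra $P_1,\dots,P_n$ such that, for nonempty $S$,*
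$$\prod\nolimits_{j\in S}P_j\not\hookrightarrow\mathbb R^{2k|S|}\iff S\in\mathcal S .$$

By (∗) below, closure under subsets is necessary in (b). So the conjecture fails in every possible pattern.

In dimensions at most 2 we can treat arbitrary factors.

**Theorem 4.** *Let $P=P_1\times\dots\times P_n$, where $\dim P_j\le2$, and put $A=\sum a(P_j)$. Then*
$$A\le d(P)\le A+2 .$$
*If some factor is branched, then $d(P)\le A+1$, with equality when all $\varepsilon(P_j)=1$. If at least five factors are branched and $d(P_j)=a(P_j)$ for some $j$, then $d(P)=A$.*

The constant 2 cannot be lowered (Example 3). We do not determine $d(P)$ exactly in the remaining cases; for $n=1$ they include the embeddability problems in $\mathbb R^3$ and $\mathbb R^4$.

The closest earlier work concerns joins. Nonvanishing modulo 2 passes to joins [BKK02], while integral nonvanishing does not [Pa21]. Melikhov [Me22] reproved the latter result and applied it to products of cones. He also treated products of acyclic polyhedra with powers of the triod, following his work with Shchepin. Products of low-dimensional manifolds are studied in [ARS01].

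The proof in [Sk03] finds linked spheres in a vertex link. We use instead the identity
$$\bigl((P\times Q)^2,\widetilde{P\times Q}\bigr)=(P^2,\tilde P)\times(Q^2,\tilde Q).\tag{3}$$
By the Künneth formula, $B_{P\times Q}=B_P\otimes B_Q$ with the diagonal action of $t$, and $D_{P\times Q}$ is the image of $D_P\otimes D_Q$. The obstruction of a product is given by the following formula.

**Lemma 1.** *If $c$ and $c'$ are van Kampen elements of $P$ and $Q$, then $c\otimes(1+t)c'$ is a van Kampen element of $P\times Q$.*

Lemma 1 and Theorem 2 are proved in the last section, independently of the other results. Until then we assume them.

**The easy part of Theorem 1 and three examples.** We use these known facts.

(∗) If $P\times I\hookrightarrow\mathbb R^{a+1}$ and $Q\hookrightarrow\mathbb R^m$, then $P\times Q\hookrightarrow P\times I^m\hookrightarrow\mathbb R^{a+m}$. The hypothesis on $P$ holds for $I$ and $S^1$ with $a=1$, and for every $P$ with $a=2\dim P$ [RSS95].

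(∗∗) A $k$-dimensional polyhedron with $\vartheta\ne0$ does not embed into $\mathbb R^{2k}$. One with $\vartheta=0$ does, if $k\ne2$ (van Kampen, Shapiro, Wu; see [FKT94, Me09]).

*Proof of Theorem 1, except for the lower bound in case (2).* Put $P=P_1\times\dots\times P_n$. Since $a(I)=a(S^1)=1$, Theorem 2 gives $d\ge a=2N+s+i$.

The embedding $P\times I\hookrightarrow\mathbb R^{2N+1}$ and (∗) give the upper bound in case (2) and when $i\ne0$. Suppose that some $\vartheta(P_j)=0$. Then $\vartheta(P)=0$ by Lemma 1, so $P\hookrightarrow\mathbb R^{2N}$ if $N\ne2$. If $N=2$, then $P$ is the product of a graph and a planar graph, and $P\hookrightarrow\mathbb R^4$ by (∗). Now add the remaining factors by (∗). ∎

**Example 1.** A cone embeds into any neighborhood of its apex, so $a=e$ for cones. Since $\tilde Y$ is equivariantly homotopy equivalent to $S^1$, we have $a(Y)=2$. The following three polyhedra have $a\ge3$.

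- The product $Y\times I$, by Theorem 2.
- The Möbius band, because $w^2=w_1w\ne0$ on its projectivized tangent bundle.
- A disc with a segment attached at its center. This is a cone. The circle of pairs $(x,-x)$ of boundary points contracts in the deleted product: move the second point through the center to the tip of the segment, then move the first point to the center. Hence $S^2$ maps equivariantly to the deleted product.

**Example 2.** Let $k\ge2$, and let $V$ be the join of $k+1$ three-point sets. It is odd, and $H^k(V)$ has no torsion. It has a general position map to $\mathbb R^{2k}$ with a single double point, lying in disjoint $k$-simplices $\sigma,\tau$ [Me09, Examples 3.3, 3.5].

Remove small open balls from the interiors of $\sigma$ and $\tau$, away from the double point. Fill the first hole with a $k$-cell $\sigma'$ attached by a map of degree $p\ge1$. (For $p=2$ this step is Melikhov's [Me09, Example 3.6].) To the boundary of the second hole attach the cylinder of a map of degree $q\ge0$ from this boundary to a new $(k-1)$-sphere. Using simplicial mapping cones and cylinders, we get a polyhedron $V(p,q)$. It contains $Y^k$, so it is branched. We have
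$$H^k(V(p,q))=\bigl(H^k(V)\oplus\mathbb Z\sigma'\bigr)/(\sigma-p\sigma',\ q\tau).$$

The $k$-simplices in the modified $\sigma$ and $\tau$ represent multiples of $\sigma'$ and $\tau$, respectively. Hence $D_{V(p,q)}$ is generated by $\sigma'\otimes\sigma'$ and the image of $D_V$. Extend the above map generically over the inserted pieces, keeping their images near the holes. The new double points contribute multiples of $\sigma'\otimes\sigma'$ and $\tau\otimes\tau$, which lie in $D_{V(p,q)}$. Thus *$\sigma\otimes\tau$ is a van Kampen element of $V(p,q)$, divisible by $p$ and annihilated by $q$*.

By Lemma 1 and (∗∗),
$$V(2,0)\times V(1,2)\hookrightarrow\mathbb R^{4k}.$$
Yet both factors have $\vartheta\ne0$. The second is odd, because its $B$, $D$ and van Kampen element agree modulo 2 with those of $V$. The first is free, as shown in the proof of Theorem 3(b).

**Example 3.** We construct a 2-dimensional $P$ with $a(P)=3$ and $d(P)=5$. Triangulate $\mathbb RP^2$ finely. Let $M$ be the twisted $I$-bundle over it, an orientable manifold with $\partial M=S^2$. Let $P\subset M$ be the union of $\mathbb RP^2$, $\partial M$, and the fibers over all edges. Since $M$ immerses into $\mathbb R^3$ and $P$ contains a Möbius band, $a(P)=3$.

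Suppose that $P\subset\mathbb R^4$ is a PL embedding, and denote a small generic translation by a superscript $+$. For a triangle $\alpha\subset\partial M$, let $Z_\alpha$ be the boundary of the prism between $\alpha$ and $\mathbb RP^2$, oriented by $M$. Cycles in $\mathbb R^4$ have zero intersection number, so
$$\sum\nolimits_{\alpha\cap\beta\ne\emptyset}Z_\alpha\cdot Z_{-\beta}^+=0 .$$
Only pairs of intersecting faces contribute. Since $\alpha\cap(-\beta)=\emptyset$, faces in $\partial M$ contribute nothing. The side face at an edge $\lambda\subset\alpha$ meets $Z_{-\beta}$ only if $\lambda$ meets $\beta$. Then both prisms containing that face occur in the sum, and their contributions cancel. The side faces of $Z_{-\beta}$ cancel in the same way.

What remains is, up to sign, twice the normal Euler number of $\mathbb RP^2\subset\mathbb R^4$. By Whitney's congruence, this Euler number is $2\chi=2$ modulo 4, a contradiction. (The congruence holds for PL surfaces: replacing locally knotted cones by Seifert surfaces preserves the Euler number and the parity of $\chi$.)

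**Proofs of Theorems 1, 3 and 4 modulo a lemma.** Borrowing a term from [Pa21], call a homomorphism $z:B_P\to\mathbb Q$ a *certificate* if
$$zt=z,\qquad z(D_P)\subset\mathbb Z,\qquad z(c)\in\tfrac12+\mathbb Z$$
for one, and hence every, van Kampen element $c$.

**Lemma 2.** *A polyhedron is free if and only if it has a certificate. A product of free polyhedra is free.*

*Proof.* A certificate vanishes on elements of finite order, so its existence implies freeness.

Conversely, let $P$ be free. Put $H=H^k(P)/\mathrm{Tors}$ and $B=H\otimes H=B_P/\mathrm{Tors}$, and let $D\subset B$ be the image of $D_P$. Freeness means that $c\notin D+(1-t)B$. Let $Z$ be the kernel of $1+t$ on $B$. Then $B/Z$ is a free abelian group.

If $k$ is even, then $Z=(1-t)B$. If $k$ is odd, then $Z$ is generated by $(1-t)B$ and the squares $x\otimes x$. In that case, for $x=\sum n_\sigma\sigma$, we have $x\otimes x\equiv\sum n_\sigma^2\,\sigma\otimes\sigma$ modulo $(1-t)B$, and this sum lies in $D$. So in both cases $D+Z=D+(1-t)B$.

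Thus $c$ has order 2 in $B/(D+Z)$. Take a homomorphism from this group to $\mathbb Q/\mathbb Z$ that is nonzero on $c$. Lift it to a homomorphism $B/Z\to\mathbb Q$. This gives a certificate.

Finally, let $z,z'$ be certificates of $P,Q$. Then $z\otimes z'$ is invariant and integral on $D_{P\times Q}$. Its value on $c\otimes(1+t)c'$ is $2z(c)z'(c')\in\frac12+\mathbb Z$. By Lemma 1 it is a certificate. ∎

*Proof of the lower bound in case (2) of Theorem 1.* The torsion of $B_{P_j}$ has odd order, while $\vartheta(P_j)$ has order 2. So each $P_j$ is free, and so is the complete graph $K_5$.

We remove the circles as in [Sk03]. Suppose that $P\times(S^1)^s\hookrightarrow\mathbb R^{2N+s}$, where $P=\prod P_j$. Since $K_5$ embeds into the torus, (∗) gives
$$P\times K_5^s\hookrightarrow P\times(S^1)^{2s}\hookrightarrow\mathbb R^{2N+2s}.$$
But $P\times K_5^s$ is free by Lemma 2, which contradicts (∗∗). ∎

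*Proof of Theorem 3.* (a) Products of odd polyhedra are odd by Theorem 2, and products of free polyhedra are free by Lemma 2. In both cases $\vartheta\neq0$.

Conversely, suppose that $P\in\mathcal P$ has a van Kampen element divisible by 2, and $Q\in\mathcal P$ has one of finite order. An odd multiple of a van Kampen element is again one. So we may assume that the latter element is annihilated by $2^r$, with $r\ge2$. Then $\vartheta(Q\times P^r)=0$ by Lemma 1, and (∗∗) gives an embedding.

(b) We use Example 2. Let $z$ be a certificate of $V$. We may assume that $z(\sigma\otimes\sigma)=0$. For odd $k$ this follows from $zt=z$. For even $k$, subtract $z(\sigma\otimes\sigma)\,\zeta\otimes\zeta$, where $\zeta$ is an integral cycle containing $\sigma$ with coefficient 1.

Putting $\sigma'=\sigma/p$ now extends $z$ to a certificate of $V(p,0)$. Let $\mu(p)$ be a common denominator of its values. Suppose that $\mu(p)^n$ divides $q$ and $m\le n$. Then $z^{\otimes m}$ modulo $\mathbb Z$ descends to $B_{V(p,q)^m}$. It is invariant, vanishes on $D_{V(p,q)^m}$, and equals $\frac12$ on a van Kampen element. Hence $\vartheta(V(p,q)^m)\ne0$.

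Put $q_0=1$, $q_l=q_{l-1}\mu(q_{l-1})^n$, and $V_l=V(q_{l-1},q_l)$. Then $\vartheta(V_l^m)\ne0$ for $m\le n$. For $l<l'$ we have $\vartheta(V_l\times V_{l'})=0$ by Lemma 1, since $q_l$ divides $q_{l'-1}$.

Write $\mathcal S=\{S_1,S_2,\dots\}$. Let $P_j$ be the disjoint union of $I^k$ and all $V_l$ with $j\in S_l$. If $S=S_l$, the product over $S$ contains $V_l^{|S|}$ and does not embed. If $S\notin\mathcal S$, no $S_l$ contains $S$. So each component of the product has a factor $I^k$ or two different factors $V_l,V_{l'}$, and it embeds by (∗) and (∗∗). ∎

A *local skew map* of $P$ is a continuous map $\Phi:O\to\mathbb R^m$, defined on an invariant neighborhood of $\Delta$, such that $\Phi t=-\Phi$ and $\Phi^{-1}(0)=\Delta$. It is *global* if $O=P^2$. Such a map exists if and only if there is an equivariant map $O-\Delta\to S^{m-1}$. An embedding $f$ gives the global skew map $f(x)-f(y)$. Conversely, by Weber's theorem [We67], a global skew map to $\mathbb R^m$ implies $P\hookrightarrow\mathbb R^m$ when $2m\ge3\dim P+3$.

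**Lemma 3.** *If $\dim P=2$ and $a(P)\le3$, then $P$ has a local skew map to $\mathbb R^3$.*

*Proof of Theorem 4 modulo Lemma 3.* The lower bounds follow from Theorem 2.

Call a factor *flat* if $a(P_j)=\dim P_j$. We claim that then $P_j\times I\hookrightarrow\mathbb R^{a(P_j)+1}$. A flat graph is a disjoint union of points, arcs and circles, so the claim is clear for graphs.

A flat 2-dimensional polyhedron contains none of the polyhedra of Example 1. So each vertex link is a circle or a disjoint union of arcs and points, and the triangles can be oriented coherently along common edges. Thickening the singular vertices and the free edges compatibly with this orientation embeds $P_j$ into an orientable surface. This proves the claim. By (∗), each flat factor can be added at the cost of $a(P_j)$ dimensions. In particular, $d(P)\le A+1$ if all factors are flat.

Every other factor has a local skew map to $\mathbb R^{a(P_j)}$. For $a(P_j)=3$ this is Lemma 3. For branched factors it holds because the frontier of a regular neighborhood of $\Delta$ has dimension less than $2\dim P_j$.

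We combine these maps by an analogue of Brown's lemma on products of immersions and embeddings (see [ARS01]). Let $\Phi$ be a local skew map of $P'$ to $\mathbb R^a$, and $\Psi$ a global skew map of $P''$ to $\mathbb R^m$, where $a+m>2\dim P'$. The sphere $S^{a+m-1}$ is $(2\dim P'-1)$-connected. So $(\Phi,0)$ extends from a closed regular neighborhood of the diagonal to a global skew map $\Phi'$ to $\mathbb R^{a+m}$. For small $\eta>0$, the map $\Phi'+\eta(0,\Psi)$ is a global skew map of $P'\times P''$.

For the three upper bounds, respectively, number the factors so that $P_1\hookrightarrow\mathbb R^{a(P_1)+r}$, where

- $r=2$ and $P_1$ is not flat;
- $r=1$ and $P_1$ is branched;
- $r=0$.

Let $Q$ be the product of $P_1$ and all the other non-flat factors. Add these factors one at a time, the branched ones first. This gives a global skew map of $Q$ to $\mathbb R^{a(Q)+r}$.

The additive quantity $2a-3\dim$ is at least $1$ for a branched factor, equals $0$ for a factor with $a=3$, and is at least $-2$ for a flat factor. So in each case $2(a(Q)+r)\ge3\dim Q+3$. Weber's theorem gives $Q\hookrightarrow\mathbb R^{a(Q)+r}$. Adding the remaining flat factors, we get $d(P)\le A+r$. ∎

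**Standard facts on equivariant cohomology.** Triangulate $P$. The union $P^\circ$ of products of disjoint simplices is an equivariant deformation retract of $\tilde P$ [Wu65].

Write $H_G^*$ for the Borel cohomology of $G=\{1,t\}$, and $\bar U$ for the ordinary class underlying $U\in H_G^*$. For a free action, $H^*_G$ is the cohomology of the quotient. The transfer $\operatorname{tr}:H^*\to H_G^*$ satisfies
$$\operatorname{tr}(x)\,U=\operatorname{tr}(x\bar U),\qquad\overline{\operatorname{tr}x}=(1+t)x .\tag{4}$$
Let $\iota$ denote the map from the cohomology of $(P^2,\tilde P)$ to that of $P^2$, in either theory.

In the rest of this section the coefficients are $\mathbb Z/2$. Then $H_G^*$ is a module over $(\mathbb Z/2)[w]$, and *torsion* means annihilated by a power of $w$. We have $\bar U=0$ if and only if $w$ divides $U$. If $t$ permutes the cells of a finite pair, then $H_G^*$ is the cohomology of $C^*[w]$ with differential $\delta+w\nu$, where $\nu=1+t$. The class $\bar U$ is given by the constant term.

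Put $M_P=H_G^*(P^2,\tilde P)$, and let $\rho:M_P\to H_G^*(\Delta)=H^*(P)[w]$ be the restriction. The diagonal has arbitrarily small invariant regular neighborhoods $O$. Excision and the exact sequences of $(O,O-\Delta)$ and $(P^2,\tilde P)$ give
$$a(P)\le m\iff w^m\in\rho M_P,\qquad e(P)\le m\iff w^m\in\iota M_P.\tag{5}$$
Moreover, $\ker\rho$ is exactly the torsion of $M_P$. Indeed, $H^*_G(O-\Delta)$ is torsion and $H^*(P)[w]$ is a free module.

The next lemma goes back to Steenrod; see also [Ha61].

**Lemma 4.** *A class in $H_G^*(P^2)$ is zero if its underlying class and its restriction to $\Delta$ are zero.*

*Proof.* Split the cochain complex of $P$ into its cohomology $H$ and an acyclic complex. This shows that $H_G^*(P^2)$ is the cohomology of $(H\otimes H)[w]$ with differential $w\nu$. Since $t$ permutes a basis of $H\otimes H$, it is the direct sum of a free module and a module annihilated by $w$. So a torsion class divisible by $w$ is zero.

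Our class is divisible by $w$. It is torsion because $H_G^*(P^2,\Delta)$ vanishes in high degrees. ∎

**Completion of the proofs.** We prove Lemma 1, Theorem 2 and Lemma 3, in this order.

*Proof of Lemma 1.* Use integer coefficients. Let $\xi$ generate $H^2(\mathbb RP^\infty)$, and put $k=\dim P$, $l=\dim Q$. An element $c$ is a van Kampen element exactly when $\xi^k+\operatorname{tr}c$ vanishes on $\tilde P$, that is, when it equals $\iota U$ for some $U$. Likewise $\xi^l+\operatorname{tr}c'=\iota U'$. By (3), (4) and $\bar\xi=0$,
$$\iota(U\times U')=(\xi^k+\operatorname{tr}c)\times(\xi^l+\operatorname{tr}c')=\xi^{k+l}+\operatorname{tr}\bigl(c\otimes(1+t)c'\bigr).\qquad∎$$

For Theorem 2 we work modulo 2. Let $T_P\subset H^*(P^2,\tilde P)$ consist of the classes underlying the torsion elements of $M_P$.

**Lemma 5.** $T_{P\times Q}\subset T_P\otimes H^*(Q^2,\tilde Q)+H^*(P^2,\tilde P)\otimes T_Q$.

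*Proof.* Let $C_*=C_*(P^2,P^\circ)$. A cocycle of degree $m$ in $C^*[w]$ represents a torsion class exactly when it equals
$$(\delta+w\nu)\sum\nolimits_{r\in\mathbb Z}y_rw^{-r}\quad\text{for some } y_r\in C^{m+r-1}.$$
This expression has no negative powers of $w$ if and only if $\delta y_r=\nu y_{r+1}$ for all $r\ge1$. Its constant term is $\delta y_0+\nu y_1$. So $T_P$ consists of the classes $[\nu y_1]$ of all such sequences.

A finite linear system is solvable exactly when its right side annihilates the kernel of the transposed system. Hence a cycle $x_0\in C_m$ annihilates $T_P$ if and only if there are chains $x_r\in C_{m+r}$ with
$$\partial x_r=\nu x_{r-1}\quad(r\ge1).\tag{6}$$
The same criterion holds for $Q$. By (3), it holds for $P\times Q$ with the tensor product of the two chain complexes.

Let $(x_r)$ and $(x'_r)$ satisfy (6) for $P$ and $Q$. Put $x''_r=\sum_{i+j=r}x_i\otimes t^ix'_j$. Then
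$$\partial x''_r=\sum_{i+j=r-1}\bigl(\nu x_i\otimes t^{i+1}x'_j+x_i\otimes t^i\nu x'_j\bigr)=(1+t\otimes t)\,x''_{r-1}.$$
So the tensor product of the annihilators of $T_P$ and $T_Q$ annihilates $T_{P\times Q}$. This is equivalent to the lemma. ∎

*Proof of Theorem 2.* Let $U\in M_P$ satisfy $\rho U=w^m$, where $m\ge1$. The other solutions of this equation differ from $U$ by torsion. We claim that
$$a(P)<m\iff\bar U\in T_P,\qquad e(P)\le m\iff\iota\bar U\in\iota T_P.\tag{7}$$
Indeed, $\bar U\in T_P$ means that some solution has the form $wU_1$. Such an element is a solution exactly when $\rho U_1=w^{m-1}$. Next, $\iota\bar U\in\iota T_P$ means that some solution $U_2$ has $\iota\bar U_2=0$. By Lemma 4, this is equivalent to $\iota U_2=w^m$. So (7) follows from (5).

Choose $U\in M_P$ and $U'\in M_Q$ with $\rho U=w^{a(P)}$ and $\rho U'=w^{a(Q)}$. Applying (7) to $wU$ gives $e(P)\le a(P)+1$, so $\varepsilon(P)\in\{0,1\}$.

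We have $\rho(U\times U')=w^{a(P)+a(Q)}$. By (7), $\bar U\notin T_P$ and $\bar U'\notin T_Q$. By Lemma 5, $\bar U\otimes\bar U'\notin T_{P\times Q}$. Hence $a(P\times Q)=a(P)+a(Q)$.

If $\varepsilon(P)=\varepsilon(Q)=1$, then $\iota\bar U\notin\iota T_P$ and $\iota\bar U'\notin\iota T_Q$. Lemma 5 gives $\iota\bar U\otimes\iota\bar U'\notin\iota T_{P\times Q}$, so $\varepsilon(P\times Q)=1$. If, say, $\varepsilon(P)=0$, choose $U$ with $\iota\bar U=0$. Then (7) gives $\varepsilon(P\times Q)=0$.

These formulas imply $e(P\times Q)\ge e(P)+e(Q)-1$, which is the last assertion. ∎

We deduce Lemma 3 from a statement on graphs. For a finite set $E$, let $F(E)\subset\mathbb Z^E$ be the lattice of vectors with zero sum. Let $R$ be $\mathbb Z$ or $\mathbb Z/4$. An alternating $R$-valued form $\gamma$ on $F(E)$ is *admissible* if $\gamma(x,y)\equiv\sum x_iy_i$ modulo 2. A cyclic order on $E$ defines the admissible form $\sum_{i<j}(x_iy_j-x_jy_i)$. This form does not depend on the starting point, and it changes sign when the order is reversed.

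A *paired graph* is a finite graph $L$, possibly with loops and multiple edges, whose vertices of degree at least 3 are divided into pairs $p,p'$. For each pair a bijection is given between the sets $E_p,E_{p'}$ of half-edges. An *$R$-solution* is a family of admissible forms $\gamma_p$ on the lattices $F(E_p)$ such that
$$\gamma_{p'}=-\gamma_p,\qquad\sum\nolimits_p\gamma_p(x,y)=0\quad\text{for all }x,y\in H_1(L;\mathbb Z).$$
Here $\gamma_p$ is applied to the outflows of the cycles at $p$. At vertices of degree at most 2 the form is zero.

If the $\gamma_p$ come from cyclic orders, then
$$\sum\nolimits_p\gamma_p=2\omega,\tag{8}$$
where $\omega$ is the intersection form of the corresponding oriented ribbon surface. To see this, run $x$ and $y$ along opposite sides of each band. Counting crossings in the vertex discs gives $\omega(x,y)=\sum_p\bigl(\sum_{i<j}x_iy_j+\frac12\sum_ix_iy_i\bigr)$, which is (8).

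**Lemma 3′.** *A paired graph with a $\mathbb Z/4$-solution has a $\mathbb Z$-solution.*

*Proof of Lemma 3 modulo Lemma 3′.* Let $X$ be the frontier of a small invariant regular neighborhood $O$ of $\Delta$. We need an equivariant map $X\to S^2$. Since $\dim X\le3$, the only obstruction is the twisted Euler class
$$o\in\Omega:=H^3(X;\mathbb Z)/(1+t)H^3(X;\mathbb Z).$$
Its reduction modulo 2 is $w^3=0$, so $o\in2\Omega$.

We have $H^3(X)\cong H^4(O,X)\cong H^4(P^2,P^\circ)$. Thus $\Omega$ has generators $\sigma\wedge\tau$, for intersecting triangles $\sigma,\tau$. The relations are $\sigma\wedge\tau=-\tau\wedge\sigma$, and $\delta\lambda\wedge\tau=0$ for each edge $\lambda$ meeting $\tau$. Let $\Omega'$ be the quotient of $\Omega$ by all the $\sigma\wedge\sigma$.

First we show that $o=0$ in $\Omega'$. Let $L$ be the disjoint union of the vertex links $L_v$ of $P$. An edge $vv'$ of $P$ gives a vertex of $L_v$ and a vertex of $L_{v'}$, whose half-edges are the triangles containing $vv'$. This makes $L$ a paired graph.

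By the presentation above, $\Omega'$ is obtained from $\bigoplus_v\Lambda^2H^1(L_v)$ by identifying the copies of $\sigma\wedge\tau$ at $v$ and $v'$ whenever $\sigma\cap\tau=vv'$. Regard $\Lambda^2H^1(L_v)$ as the group of alternating forms on $H_1(L_v)$. Then we are factoring out the sums $\sum_p\alpha_p$, where the $\alpha_p$ are alternating forms on $F(E_p)$ with $\alpha_{p'}=-\alpha_p$.

Take a general position simplexwise linear map $f:P\to\mathbb R^3$. It draws each $L_v$ on a small sphere around $f(v)$. The cyclic orders at paired vertices are opposite; let $\gamma_p^0$ be their forms. The class $o$ is represented by the zeros of $f(x)-f(y)$ on $X$, and these come from the crossings in the drawings. So $o$ is, up to a common sign, the sum of the $\sigma\wedge\tau$ over all crossings, taken with the crossing signs.

Cycles on a sphere have zero total intersection number. Hence this sum equals $\pm\omega$, where $2\omega=\sum\gamma^0_p$ as in (8). Since $o\in2\Omega'$, we can solve $\omega+\sum\alpha_p\equiv0$ modulo 2. Then the forms $\gamma_p^0+2\alpha_p$ give a $\mathbb Z/4$-solution. By Lemma 3′ there is a $\mathbb Z$-solution. Writing it as $\gamma_p^0+2\alpha'_p$, we get $\omega+\sum\alpha'_p=0$. So $o=0$ in $\Omega'$.

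It follows that $o=\sum n_\sigma\,\sigma\wedge\sigma$ in $\Omega$, for a cochain $n$ modulo 2. Each 2-cycle $\zeta$ of $P$ modulo 2 defines a homomorphism $\Omega\to\mathbb Z/2$ by $\sigma\wedge\tau\mapsto\zeta_\sigma\zeta_\tau$. It vanishes on $o\in2\Omega$, so $n(\zeta)=0$. Therefore $n$ is a coboundary modulo 2. But for each edge $\lambda$ we have $\sum_{\sigma\supset\lambda}\sigma\wedge\sigma=\delta\lambda\wedge\delta\lambda=0$. Hence $o=0$. ∎

*Proof of Lemma 3′.* The reductions below are algebraic versions of operations in the planarity algorithms of Fulek–Tóth [FT19] and Bläsius–Fink–Rutter [BFR20], which build on work of Carmesin. A related obstruction modulo 2 is studied in [FK17].

We use induction on the maximal degree $m$, and then on the number of vertices of degree $m$.

Let $m\le3$. An admissible $\mathbb Z/4$-valued form at a trivalent vertex is determined by one value $\pm1$, so it comes from a cyclic order. These orders are opposite at paired vertices. By (8), $\omega\equiv0$ modulo 2. So the ribbon surface has genus zero, $\omega=0$, and the cyclic orders give a $\mathbb Z$-solution.

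Let $m\ge4$. Subdivide each edge into four, and take paired vertices $p,p'$ of degree $m$. Call $E',E''\subset E_p$ *separated* if they lead into two disjoint connected subgraphs of $L-p$. In that case elements of $F(E')$ and $F(E'')$ extend to cycles meeting only at $p$. So every solution satisfies
$$\gamma_p\bigl(F(E'),F(E'')\bigr)=0.\tag{9}$$
Up to exchanging $p$ and $p'$, one of the following three cases occurs.

*Case 1: $E_p=E'\sqcup E''$ with separated parts of size at least 2.* Stretch $p$ into an edge $p_1p_2$, with $E'$ attached to $p_1$ and $E''$ to $p_2$. Do the same at $p'$, and pair the corresponding new vertices. Their degrees are less than $m$, and the cycles are unchanged.

We have $F(E_p)=F(E')\oplus F(E'')\oplus\mathbb Z$. So the alternating forms satisfying (9) are exactly the sums of forms pulled back from
$$F(E_{p_1})=F(E_p)/F(E'')\quad\text{and}\quad F(E_{p_2})=F(E_p)/F(E'),$$
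and the summands are unique. The same uniqueness modulo 2 shows that the sum is admissible if and only if both summands are. So the $R$-solutions of the two graphs correspond, and induction applies.

*Case 2: Case 1 fails, and all neighbors of $p$ lie in one component of $L-p$.* Take a minimal tree in $L-p$ containing these neighbors; they are its leaves. If it had two branch vertices, deleting an edge between them would give Case 1. So it is a star with $m$ legs. Its center $p^*$ has degree $m$ in $L$, by maximality.

A path in $L-p-p^*$ joining two legs and avoiding the others would also give Case 1. Hence the legs lie in different components $C_1,\dots,C_m$ of $L-p-p^*$. Each $C_i$ is joined to $p$ and to $p^*$ by one edge.

Replace this component of $L$ by the disjoint union of graphs $\Theta,\hat C_1,\dots,\hat C_m$. Here $\Theta$ consists of $p$, $p^*$ and $m$ edges between them, and $\hat C_i$ is $C_i$ with its two outgoing edges merged.

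This does not change the solutions. Every old cycle gives a new one with the same outflows, so a new solution is an old one. Conversely, take an old solution. Every cycle of $\hat C_i$ extends to an old cycle, so the sum of the forms over $C_i$ vanishes on $H_1(C_i)\times H_1(\hat C_i)$. This sum is alternating and $H_1(C_i)$ has corank 1, so it vanishes on all of $H_1(\hat C_i)$. The condition for $\Theta$ follows. It says that $\gamma_{p^*}=-\gamma_p$ under the bijection given by the edges of $\Theta$.

If $p^*\ne p'$, delete $\Theta$ and pair $p'$ with $(p^*)'$ by the composite bijection. This gives an equivalent problem, and induction applies.

If $p^*=p'$, then $\Theta$ is independent of the rest of the graph, to which induction applies. A solution for $\Theta$ is an admissible form on $F(E_p)$ invariant under a certain permutation $\pi$ of $E_p$. Suppose that an involution in $\langle\pi\rangle$ exchanges $h_1,h_2\in E_p$ and fixes $h_3$. Then the odd residue $\gamma_p(h_1-h_3,h_2-h_3)\in\mathbb Z/4$ equals its own negative, which is impossible.

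So the Sylow 2-subgroup of $\langle\pi\rangle$ acts freely on $E_p$. Being cyclic, it preserves some cyclic order. Sum the images of the form of this order under the complementary subgroup, which has odd order. The sum is an integral admissible $\pi$-invariant form.

*Case 3: the neighbors of $p$ lie in several components of $L-p$, and likewise for $p'$.* The components give two partitions $E=\bigsqcup E_i=\bigsqcup E'_j$ of $E=E_p=E_{p'}$. Put $W=\bigoplus F(E_i)$ and $W'=\bigoplus F(E'_j)$. The outflows of any cycle at $p$ and $p'$ lie in $W$ and $W'$, respectively. So splitting $p$ and $p'$ into vertices $p_i$ and $p'_j$ according to the partitions does not change the cycles.

Add a disjoint bipartite graph $\Gamma$ with edge set $E$, in which an element of $E_i\cap E'_j$ joins vertices $b_i$ and $b'_j$. Then $H_1(\Gamma)=W\cap W'$. Pair $b_i$ with $p_i$ and $b'_j$ with $p'_j$ whenever their degree is at least 3. All new degrees are less than $m$.

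By (9), an old solution restricts to a new one. Conversely, a new solution gives forms $\bigoplus\gamma_{p_i}$ on $W$ and $-\bigoplus\gamma_{p'_j}$ on $W'$ that agree on $W\cap W'$. It suffices to extend them to one admissible form on $F(E)$.

The groups $\mathbb Z^E/W$, $\mathbb Z^E/W'$ and $\mathbb Z^E/(W+W')$ are free, the last one on the set of components of $\Gamma$. Hence $F(E)$ has a basis containing bases of $W$, $W'$ and $W\cap W'$. In this basis, keep the prescribed entries of the alternating matrix and choose the other entries with the required parity. This gives the extension and completes the induction. ∎
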